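\documentclass[12pt]{amsart}
\usepackage{enumerate}
\usepackage{amsthm, amsmath, amssymb, mathtools}
\usepackage{hyperref}
\usepackage[top=35truemm, bottom=35truemm, left=30truemm, right=30truemm]{geometry}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\title[Progressions in Piatetski-Shapiro Sequences]{Arithmetic Progressions in Piatetski-Shapiro Sequences with Exponent Greater than Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Piatetski-Shapiro sequence $(\lfloor n^\alpha\rfloor)_{n=1}^\infty$ is known to contain arbitrarily long arithmetic progressions when $1<\alpha<2$.
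For $\alpha>2$, infinitely many three-term progressions had been found only for specially constructed exponents.
We prove that there are infinitely many for every $\alpha\in(2,9/4)$, for almost every $\alpha\in(2,28/11)$, and for every rational $\alpha\in(2,3)$.
For almost every $\alpha>3$ there are only finitely many.
Although the squares contain no four-term progression, we also obtain infinitely many four-term progressions for a residual set of $\alpha\in(2,25/9)$, and infinitely many five-term progressions for a residual set of $\alpha\in(2,25/12)$.
Finally, the equation $\lfloor x^\alpha\rfloor+\lfloor y^\alpha\rfloor=\lfloor z^\alpha\rfloor$ has infinitely many solutions for every $\alpha\in(2,17/8)$ and for every rational $\alpha\in(2,3)$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\textit{Notations.}---%
We put $\N=\{1,2,\ldots\}$, and $I_\Z=I\cap\Z$ for an interval $I$.
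The integer part of $x\in\R$, its fractional part, and its distance to the nearest integer are written $\lfloor x\rfloor$, $\{x\}$, and $\|x\|$.
A \textit{$k$-AP} is an arithmetic progression with $k$ terms and positive common difference.
``Almost every'' refers to the Lebesgue measure.
A subset of an interval is \textit{residual} if it contains a countable intersection of dense open subsets.

\textit{Motivation and introduction.}---%
Let $\PS(\alpha)\coloneqq\{\lfloor n^\alpha\rfloor : n\in\N\}$ be the \textit{Piatetski-Shapiro sequence} with non-integral exponent $\alpha>1$.
When $\alpha<2$, it contains arbitrarily long APs, by the work of Frantzikinakis and Wierdl \cite{FW}.
Saito and Yoshida \cite{SY2} made this quantitative: for fixed $k\ge3$ and $r\ge1$, the integers $n$ for which $(\lfloor(n+rj)^\alpha\rfloor)_{j=0}^{k-1}$ is an AP have density $1/(k-1)$.
These progressions exist because $x^\alpha$ is almost linear on short intervals, and they disappear at $\alpha=2$.
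Indeed, for $\alpha\ge2$ the map $n\mapsto\lfloor n^\alpha\rfloor$ sends no $3$-AP to a $3$-AP \cite{SY1}.

What happens beyond $2$?
The squares contain infinitely many $3$-APs but no $4$-AP (Fermat, Euler), and higher powers contain no $3$-AP \cite{DM}.
Saito and Yoshida \cite[Question~13]{SY1} asked whether $2$ is the supremum of the exponents for which $\PS(\alpha)$ contains arbitrarily long APs.
For $3$-APs one expects the threshold to be $3$, since the $N^3$ values of $x^\alpha+z^\alpha-2y^\alpha$ with $x,y,z\le N$ lie in an interval of length about $N^\alpha$.
Matsusaka and Saito \cite{MS} constructed a dense set of $\alpha>2$, of positive Hausdorff dimension, for which $\PS(\alpha)$ contains infinitely many $3$-APs.
Saito \cite{Saito} proved finiteness for almost every $\alpha>10$, and left open the behavior of almost every $\alpha\in(2,10)$.
To our knowledge, it was not known whether the exponents $\alpha>2$ with infinitely many $3$-APs have positive measure, or whether one of them is rational.
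Our main result is the following.

\begin{theorem}\label{thm3}
The sequence $\PS(\alpha)$ contains infinitely many $3$-APs
\begin{enumerate}[\upshape(i)]
\item for every $\alpha\in(2,9/4)$;
\item for almost every $\alpha\in(2,28/11)$;
\item for every rational $\alpha\in(2,3)$.
\end{enumerate}
\end{theorem}

Part (iii) reaches the expected threshold.
In Appendix~\ref{optimality} we show that $\PS(\alpha)$ contains only finitely many $3$-APs for almost every $\alpha>3$.
Thus the undecided range for almost every exponent shrinks from $(2,10)$ to $(28/11,3)$.
We do not settle this remaining range.

Next, we turn to longer progressions.
Individual $4$-APs with $\alpha>2$ are listed in \cite{SY1}.
In fact, sequences sparser than the squares can contain infinitely many $4$-APs, and even infinitely many $5$-APs.

\begin{theorem}\label{thm45}
The sequence $\PS(\alpha)$ contains infinitely many $4$-APs for a residual set of $\alpha\in(2,25/9)$.
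It contains infinitely many $5$-APs for a residual set of $\alpha\in(2,25/12)$.
\end{theorem}

A heuristic count suggests that no exponent $\alpha>2$ gives infinitely many $6$-APs (Section~\ref{future}).
Our method also applies to the analogue of Fermat's equation.

\begin{theorem}\label{thmF}
The equation $\lfloor x^\alpha\rfloor+\lfloor y^\alpha\rfloor=\lfloor z^\alpha\rfloor$ has infinitely many solutions in pairwise distinct $x,y,z\in\N$
\begin{enumerate}[\upshape(i)]
\item for every $\alpha\in(2,17/8)$;
\item for every rational $\alpha\in(2,3)$.
\end{enumerate}
\end{theorem}

\textit{Related work on Piatetski-Shapiro sequences.}---%
Glasscock \cite{Gl1,Gl2} showed that $\alpha=2$ is the almost-everywhere threshold for the solvability of $y=ax+b$ in $\PS(\alpha)$.
He asked whether $x+y=z$ also has a threshold \cite[Question~6]{Gl1}.
The latter equation has infinitely many solutions for all $\alpha<2$ \cite{FW} and for a dense set of $\alpha>2$ \cite{MS}, but only finitely many for almost every $\alpha>3$ \cite{Saito}.
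Saito \cite{Saito} conjectured that the threshold is $3$, and Yoshida \cite{Yoshida} proposed an asymptotic formula for the number of solutions.
Theorem~\ref{thmF} shows that the threshold cannot be $2$, and proves the predicted solvability for all rational exponents.

A $3$-AP in $\PS(\alpha)$ with indices of size $N$ gives a rational point within $O(N^{-\alpha})$ of the curve $X^\alpha+Y^\alpha=2$.
The general lower bound of Beresnevich, Dickinson and Velani \cite{BDV} for the number of rational points near a curve stops at distance $N^{-2}$.
We get closer by working near the point $(1,1)$, where all these curves touch one another.
Two earlier ideas are used.
Polynomial curves with high contact are a classical source of near solutions of Fermat's equation; see Elkies \cite{Elkies}.
Removing the integer parts by a dilation is an idea of Matsusaka and Saito \cite{MS}.

\section{Main results and approximate solutions}\label{results}

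The notations $f=O(g)$ and $f\ll g$ both mean $|f|\le Cg$ for some constant $C$, and $f\asymp g$ means $f\ll g\ll f$.
Implicit constants may depend on $\epsilon$, on $\eta$, on fixed weight functions, and on the exponent (or, when it varies, on its range or its limit).
We put $e(x)=e^{2\pi ix}$ and $(x)_l=x(x-1)\cdots(x-l+1)$.

In this section we state four propositions which produce approximate solutions of the equations without integer parts.
For $3$-APs, we write the indices as $s-r$, $s+a$, $s+r$, and solve for $s$.
Put
\[
\beta=\beta(\alpha)\coloneqq\frac{\alpha-1}{2},\qquad
\kappa=\kappa(\alpha)\coloneqq\frac{(\alpha+1)(2\alpha-3)}{6(\alpha-1)}=\frac{2\alpha+1}{6}-\frac{1}{3(\alpha-1)}.
\]

\begin{lemma}\label{lem:G}
There exist $\tau_0>0$ and a real analytic function $K$ on a neighborhood of $[2,3]\times[-\tau_0,\tau_0]$, with $K(\alpha,0)=-\kappa(\alpha)$, such that the following holds.
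If $\alpha\in[2,3]$, $a,r>0$ and $a^2/r^2\le\tau_0$, then
\begin{equation}\label{eq:G}
s=G_\alpha(a,r)\coloneqq\frac{\beta r^2}{a}+aK\Bigl(\alpha,\frac{a^2}{r^2}\Bigr)
\end{equation}
satisfies $(s-r)^\alpha+(s+r)^\alpha=2(s+a)^\alpha$.
\end{lemma}
\begin{proof}
The binomial series gives, for small $t$,
\[
\Bigl(\frac{(1-t)^\alpha+(1+t)^\alpha}{2}\Bigr)^{1/\alpha}=1+t^2\varphi(\alpha,t^2),\qquad
\varphi(\alpha,u)=\beta-\beta^2\kappa u+O(u^2),
\]
where $\varphi$ is analytic.
Put $\tau=a^2/r^2$ and $s=wr^2/a$.
Then the equation for $s$ becomes $w=\varphi(\alpha,\tau/w^2)$.
By the implicit function theorem, it has an analytic solution $w(\alpha,\tau)=\beta-\kappa\tau+O(\tau^2)$ near $[2,3]\times\{0\}$.
Take $K=(w-\beta)/\tau$.
\end{proof}

So we want $G_\alpha(a,r)$ to be close to an integer.

\begin{proposition}\label{prop:all}
Let $\alpha\in(2,3)$ and $\epsilon>0$.
\begin{enumerate}[\upshape(i)]
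\item If $\alpha$ is rational, then there exists $a\in\N$ such that $\|G_\alpha(a,r)\|\ll r^{-2}$ for infinitely many $r\in\N$.
\item If $\alpha$ is irrational, then $\|G_\alpha(1,r)\|\ll r^{-1/2+\epsilon}$ for infinitely many $r\in\N$.
\end{enumerate}
\end{proposition}

For instance, $\alpha=5/2$, $a=9$ and $r=6n$ give
\[
(3n^2-6n-7)^{5/2}+(3n^2+6n-7)^{5/2}-2(3n^2+2)^{5/2}=O(1/n).
\]
For a typical exponent, we gain more by letting $a$ grow.
The next proposition involves $A^7$ pairs $(a,r)$, and it gives the accuracy expected of $A^7$ random numbers.

\begin{proposition}\label{prop:ae}
For almost every $\alpha\in(2,3)$, every $\epsilon>0$, and every sufficiently large power $A$ of $2$, there exist $a\in(A,2A]_\Z$ and $r\in(A^6,2A^6]_\Z$ such that
\[
\|G_\alpha(a,r)\|\le A^{-7+\epsilon}.
\]
\end{proposition}

For Fermat's equation, we take $x=s-1$ and $z=s+1$, so that $z^\alpha-x^\alpha$ is close to $2\alpha s^{\alpha-1}$.
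The role of $G_\alpha$ is then played by
\[
f(y)\coloneqq\Bigl(\frac{y^\alpha}{2\alpha}\Bigr)^{1/(\alpha-1)}.
\]

\begin{proposition}\label{prop:F}
Let $\alpha\in(2,3)$.
Then $\|f(y)\|\ll f(y)^{-1/8}$ for infinitely many $y\in\N$.
If $\alpha$ is rational, then $f(y)\in\N$ for infinitely many $y\in\N$.
\end{proposition}

For longer progressions, we let the exponent move with the solution.

\begin{proposition}\label{prop:long}
Let $d\in\{3,4\}$.
For all but finitely many rational $\alpha_0\in(2,3)$, the following holds.
For every sufficiently large $n\in\N$, there exist $x_0,\ldots,x_d\in\N$ and real numbers $\alpha,S,t$ such that
\[
x_j=S\bigl(1+(j-d/2)t\bigr)^{1/\alpha}\bigl(1+O(n^{-25})\bigr)\quad(j\in[0,d]_\Z),
\]
where $S\asymp n^{3d}$, $t\asymp n^{-3}$, and $\alpha\to\alpha_0$ as $n\to\infty$.
\end{proposition}

Propositions~\ref{prop:all}--\ref{prop:F} are proved in Section~\ref{proofs}, and Proposition~\ref{prop:long} in Section~\ref{long}.

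\section{Uniform distribution modulo $1$}\label{uni-dist}

We now pass from approximate solutions to exact solutions in $\PS(\alpha)$.
The tool is the following derivative test.

\begin{lemma}[van der Corput; {\cite[Theorem~5.13]{Titchmarsh}}]\label{vdC}
Let $l\ge2$ and $M\ge1$.
If a real $C^l$ function $g$ satisfies $|g^{(l)}|\asymp\lambda$ on $[M,2M]$, then
\[
\sum_{M<m\le2M}e(g(m))\ll_l M\lambda^{1/(2^l-2)}+M^{1-2^{2-l}}\lambda^{-1/(2^l-2)}.
\]
\end{lemma}

The next lemma is a variant of the dilation argument in \cite[Section~3]{MS}.
There the initial relation is exact.
Here it is approximate, so the dilation must be smaller than a prescribed small power of the solution.

\begin{lemma}\label{lem:round}
Let $\alpha_0\in(2,3)$ and $\eta>0$.
Let $(\alpha,U,V)$ run through a sequence of real triples with $\alpha\to\alpha_0$, $V\to\infty$ and $U/V\to\infty$.
Then, for all but finitely many of these triples, there exists $m\in\N$ with the following property:
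if $j\in[0,4]_\Z$ and $x\in\N$ satisfy $|x^\alpha-U-jV|\le U^{-\eta}$, then
\[
\lfloor(mx)^\alpha\rfloor=\lfloor m^\alpha U\rfloor+j\lfloor m^\alpha V\rfloor.
\]
\end{lemma}
\begin{proof}
Put $M=\lfloor U^{\eta/4}\rfloor$.
Fix a non-zero $(h_1,h_2)\in\Z^2$, and put $\Lambda=h_1U+h_2V$.
Eventually $1\le|\Lambda|\le U^2$, so that $|\Lambda|M^\alpha=M^\rho$ with $2<\rho\le3+10/\eta$.
The integer $l=\lceil\rho+1/2\rceil$ is bounded, and $(\alpha)_l$ stays away from zero.
Hence the $l$-th derivative of $\Lambda x^\alpha$ on $[M,2M]$ has order of magnitude $M^{\rho-l}\in[M^{-3/2},M^{-1/2}]$.
Since $3/(2(2^l-2))<2^{2-l}$, Lemma~\ref{vdC} gives
\[
\sum_{M<m\le2M}e(\Lambda m^\alpha)=o(M).
\]
By Weyl's criterion, the points $(m^\alpha U,m^\alpha V)$ with $m\in(M,2M]_\Z$ become uniformly distributed modulo $1$.
So eventually one of them satisfies $1/4<\{m^\alpha U\}<1/2$ and $\{m^\alpha V\}<1/16$.
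As $m^\alpha U^{-\eta}\le8U^{-\eta/4}\to0$, we obtain
\[
(mx)^\alpha-\lfloor m^\alpha U\rfloor-j\lfloor m^\alpha V\rfloor=\{m^\alpha U\}+j\{m^\alpha V\}+o(1)\in(0,1).\qedhere
\]
\end{proof}

Since $\lfloor m^\alpha V\rfloor\to\infty$, the solutions produced by this lemma are infinite in number.

\begin{proof}[Proof of Theorem~$\ref{thm3}$ assuming Propositions~$\ref{prop:all}$ and $\ref{prop:ae}$]
Let $\alpha\in(2,3)$.
Suppose that there are $\eta>0$ and a sequence of pairs $(a,r)\in\N^2$ with $r/a\to\infty$ such that
\begin{equation}\label{eq:crit}
a\|G_\alpha(a,r)\|\ll N^{2-\alpha-\eta},\qquad N\coloneqq r^2/a.
\end{equation}
Let $s$ be an integer nearest to $G_\alpha(a,r)$.
Then $s\asymp N\to\infty$ and $r=o(N)$.
The function $E(\sigma)=(\sigma-r)^\alpha+(\sigma+r)^\alpha-2(\sigma+a)^\alpha$ vanishes at $G_\alpha(a,r)$, and
\[
E'(\sigma)\ll r^2N^{\alpha-3}+aN^{\alpha-2}\ll aN^{\alpha-2}\quad(|\sigma-s|\le1).
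\]
Thus $E(s)\ll N^{-\eta}$.
Put $U=(s-r)^\alpha\asymp N^\alpha$ and $V=(s+a)^\alpha-U\asymp rN^{\alpha-1}$.
Then $(s+r)^\alpha=U+2V+E(s)$.
Lemma~\ref{lem:round}, with $\eta/3$ in place of $\eta$, now gives infinitely many $3$-APs in $\PS(\alpha)$.

It remains to verify \eqref{eq:crit}.
By Proposition~\ref{prop:all}, its left-hand side can be made $O(N^{-1})$ if $\alpha$ is rational, and $O(N^{-1/4+\epsilon})$ if $\alpha$ is irrational.
This proves (iii) and (i).
In Proposition~\ref{prop:ae} we have $N\asymp A^{11}$, so the left-hand side is $O(N^{-6/11+\epsilon})$.
This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm45}$ assuming Proposition~$\ref{prop:long}$]
Let $d\in\{3,4\}$ and $I=(2,25/(3d))$.
For $D\in\N$, let $\mathcal{W}_D$ be the set of $\alpha\in I$ such that $\PS(\alpha)$ contains a $(d+1)$-AP with common difference greater than $D$.
Take a rational $\alpha_0\in I$ to which Proposition~\ref{prop:long} applies.
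With $U=S^\alpha(1-dt/2)$ and $V=S^\alpha t$, we have
\[
x_j^\alpha=U+jV+O(n^{3d\alpha-25})\quad(j\in[0,d]_\Z).
\]
Since $3d\alpha_0<25$, Lemma~\ref{lem:round} shows that $\alpha=\alpha(n)$ lies in $\mathcal{W}_D$ for all large $n$.
Hence $\mathcal{W}_D$ is dense in $I$.
For each $x\in\N$, the function $\alpha\mapsto\lfloor x^\alpha\rfloor$ is right-continuous.
So every $\alpha\in\mathcal{W}_D$ is the left endpoint of an interval contained in $\mathcal{W}_D$.
Therefore the interior of $\mathcal{W}_D$ is dense, and $\bigcap_D\mathcal{W}_D$ is residual.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thmF}$ assuming Proposition~$\ref{prop:F}$]
Let $y$ run through the integers given by Proposition~\ref{prop:F}, and let $s$ be an integer nearest to $N=f(y)$.
Since $2\alpha N^{\alpha-1}=y^\alpha$, we have
\[
(s+1)^\alpha-(s-1)^\alpha=2\alpha s^{\alpha-1}+O(N^{\alpha-3})=y^\alpha+O\bigl(N^{\alpha-2}\|f(y)\|+N^{\alpha-3}\bigr).
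\]
The error is $O(N^{\alpha-17/8})$ in general, and $O(N^{\alpha-3})$ for rational $\alpha$.
Apply Lemma~\ref{lem:round} with $U=(s-1)^\alpha\asymp N^\alpha$, $V=y^\alpha\asymp N^{\alpha-1}$, $j=1$ and $x=s+1$.
\end{proof}

\section{Proofs of Propositions~\ref{prop:all}--\ref{prop:F}}\label{proofs}

\begin{proof}[Proof of Proposition~$\ref{prop:all}$]
For fixed $a$, formula \eqref{eq:G} gives
\[
G_\alpha(a,r)=\beta r^2/a-\kappa a+O(r^{-2}).
\]
If $\alpha$ is rational, then so are $\beta$ and $\kappa$.
Choose $a$ with $\kappa a\in\Z$, and let $r$ run through the multiples of the denominator of $\beta/a$.
This proves (i).

If $\alpha$ is irrational, we need $\|\beta r^2-\kappa\|\ll r^{-1/2+\epsilon}$ infinitely often.
This estimate goes back to Vinogradov \cite{Vinogradov}, and we recall the proof.
Let $q$ be the denominator of a convergent of $\beta$, and put $S_h=\sum_{q<r\le2q}e(h\beta r^2)$.
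For $1\le L\le q$, Weyl differencing and the divisor bound give
\[
\sum_{1\le h\le L}|S_h|^2\ll Lq+q^{\epsilon/2}\sum_{1\le n\le2Lq}\min\{q,\|n\beta\|^{-1}\}\ll Lq^{1+\epsilon},
\]
because any $q$ consecutive terms of the last sum contribute $O(q\log 2q)$.
Hence $\sum_{h\le L}|S_h|\ll Lq^{(1+\epsilon)/2}$.
By the Erd\H{o}s-Tur\'an inequality \cite[Chapter~2, Theorem~2.5]{KN}, the discrepancy of $(\beta r^2)_{q<r\le2q}$ modulo $1$ is
\[
\ll\frac1q+\sum_{1\le h\le q}\frac{|S_h|}{hq}\ll q^{-1/2+\epsilon}.
\]
So a suitable $r$ exists in $(q,2q]$.
\end{proof}

Proposition~\ref{prop:ae} follows from a mean square estimate in $\alpha$.
We first recall a spacing lemma of Fouvry and Iwaniec \cite[Lemma~1]{FI}, in a slightly weakened form.

\begin{lemma}\label{lem:FI}
Let $M,R\ge2$ and $\delta>0$.
The number of quadruples with $n,n'\in[M,4M]_\Z$, $r,r'\in[R,2R]_\Z$ and $|n/n'-(r'/r)^2|\le\delta$ is
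\[
\ll MR(\log M)(\log R)+\delta M^2R^2.
\]
\end{lemma}
\begin{proof}
Fix $g_1=\gcd(n,n')$ and $g_2=\gcd(r,r')$, and put $X=(M/g_1)^2$ and $Y=(R/g_2)^2$.
There are $O(X)$ numbers $n/n'$, with gaps $\gg1/X$, and $O(Y)$ numbers $(r'/r)^2$, with gaps $\gg1/Y$.
So the number of quadruples is
\[
\ll\min\{X(1+\delta Y),\,Y(1+\delta X)\}\le(XY)^{1/2}+\delta XY.
\]
Now sum over $g_1$ and $g_2$.
\end{proof}

\begin{lemma}\label{lem:mean}
Let $\epsilon>0$, and let $w\ge0$ be a smooth function with compact support in $(2,3)$.
Let $A\in\N$ be sufficiently large, $1\le L\le A^7$ and $|c_h|\le1$.
Put
\[
T(\alpha)=\sum_{L\le h<2L}c_h\sum_{A<a\le2A}\ \sum_{A^6<r\le2A^6}e\bigl(hG_\alpha(a,r)\bigr).
\]
Then
\begin{equation}\label{eq:mean}
\int w(\alpha)|T(\alpha)|^2\,d\alpha\ll A^\epsilon\bigl(LA^7+L^{3/2}A^{7/2}\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Expanding the square, we must sum the absolute values of
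\[
J=\int w(\alpha)e(\phi(\alpha))\,d\alpha,\qquad\phi(\alpha)=hG_\alpha(a,r)-h'G_\alpha(a',r'),
\]
over all sextuples $(h,a,r,h',a',r')$.
Put
\[
\lambda=\frac{hr^2}{a}-\frac{h'r'^2}{a'},\qquad\nu=ha-h'a',\qquad\tau=\frac{a^2}{r^2},\qquad\tau'=\frac{a'^2}{r'^2}.
\]

\noindent\textbf{Step~1.}
We bound $J$ in terms of $\lambda$.
By \eqref{eq:G},
\[
\phi(\alpha)=\lambda\beta(\alpha)+\nu K(\alpha,\tau)+h'a'\bigl(K(\alpha,\tau)-K(\alpha,\tau')\bigr).
\]
The last term is controlled by the identity $h'a'(\tau-\tau')=\nu\tau'-\lambda\tau\tau'$.
Since $\tau,\tau'\ll A^{-10}$, the mean value theorem in the second variable of $K$ gives
\begin{equation}\label{eq:phi}
\phi^{(i)}(\alpha)=\lambda\beta^{(i)}(\alpha)-\nu\kappa^{(i)}(\alpha)+O\bigl(A^{-10}(|\lambda|+|\nu|)\bigr)\quad(i=1,2,3).
\end{equation}
On $(2,3)$ we have $\beta'=1/2$, $0<\kappa'<2/3$ and $|\kappa''|>1/12$.

If $|\lambda|\le1$, we use $J\ll1$.
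If $|\lambda|>1$ and $|\lambda|\ge2|\nu|$, then \eqref{eq:phi} gives $|\phi'|\gg|\lambda|$ and $\phi'',\phi'''\ll|\lambda|$.
Two integrations by parts then give $J\ll|\lambda|^{-2}$.
If $1<|\lambda|<2|\nu|$, then $|\lambda|\le8LA$, and \eqref{eq:phi} gives $|\phi''|\gg|\nu|$.
The second derivative test for integrals then gives $J\ll|\nu|^{-1/2}\ll|\lambda|^{-1/2}$.
In all cases,
\begin{equation}\label{eq:J}
J\ll\begin{cases}(1+|\lambda|)^{-1/2}&|\lambda|\le8LA,\\ |\lambda|^{-2}&|\lambda|>8LA.\end{cases}
\end{equation}

\noindent\textbf{Step~2.}
For $Z\ge1$, we count the sextuples with $|\lambda|\le Z$.
The integers $n=ha'$ and $n'=h'a$ lie in $[LA,4LA]$, and
\[
\Bigl|\frac{n}{n'}-\Bigl(\frac{r'}{r}\Bigr)^2\Bigr|=\frac{a'|\lambda|}{h'r^2}\ll\frac{Z}{LA^{11}}.
\]
Each pair $(n,n')$ arises from $O(A^{\epsilon/2})$ quadruples $(h,a,h',a')$.
By Lemma~\ref{lem:FI}, the number of sextuples is therefore $\ll A^\epsilon(LA^7+ZLA^3)$.
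Let $Z$ run through $1,2,4,\ldots$.
By \eqref{eq:J}, the left-hand side of \eqref{eq:mean} is
\[
\ll A^\epsilon\sum_{Z\le16LA}Z^{-1/2}(LA^7+ZLA^3)+A^\epsilon\sum_{Z}Z^{-2}(LA^7+ZLA^3),
\]
which gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop:ae}$]
It suffices to treat a fixed $\epsilon\in(0,1)$ and a fixed compact interval $I\subset(2,3)$.
Put $H=A^{7-\epsilon}$.
Let $\mathcal{E}_A$ be the set of $\alpha\in I$ such that $\|G_\alpha(a,r)\|>1/H$ for all $A^7$ pairs $(a,r)$.
Take an even, real, smooth function $\psi$ supported in $[-1,1]$ with $\int\psi=1$.
Poisson's formula gives
\[
H\sum_{n\in\Z}\psi(H(x+n))=\sum_{h\in\Z}\widehat\psi(h/H)e(hx).
\]
Summing over $x=G_\alpha(a,r)$, we find that every $\alpha\in\mathcal{E}_A$ satisfies
\[
0=A^7+2\Re\sum_{L=1,2,4,\ldots}T_L(\alpha),
\]
where $T_L$ is defined as in Lemma~\ref{lem:mean} with the bounded coefficients $c_h=\widehat\psi(h/H)$.
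Since $\widehat\psi$ decays rapidly, the terms with $L>A^{7-\epsilon/2}$ contribute $O(1)$.
Hence $|T_L(\alpha)|\gg A^7/\log A$ for one of the $O(\log A)$ remaining values of $L$.
For these $L$, Lemma~\ref{lem:mean} with $\epsilon/4$ in place of $\epsilon$ gives $\int_I|T_L|^2\ll A^{14-\epsilon/4}$.
By Chebyshev's inequality, $\mathcal{E}_A$ has measure $O(A^{-\epsilon/4}(\log A)^3)$.
This is summable over the powers of $2$, so the Borel-Cantelli lemma completes the proof.
\end{proof}

For Fermat's equation, we restrict $y$ to a progression on which the quadratic Taylor term of $f$ is integral.
The cubic term then moves $f$ slowly toward an integer.

\begin{proof}[Proof of Proposition~$\ref{prop:F}$]
If $\alpha=p/q$ and $n$ is a multiple of $q$, then $y=2\alpha n^{p-q}$ and $f(y)=2\alpha n^p$ are integers.
This proves the second assertion.
(For $\alpha=3$, this choice corresponds to the classical identity $(6n^3+1)^3-(6n^3-1)^3-(6n^2)^3=2$.)

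Now let $\alpha\in(2,3)$ be arbitrary.
Since $1<\alpha/(\alpha-1)<2$, the function $f''$ decreases to zero.
For a large $v\in\N$, define $Y$ by $v^2f''(Y)=2$, and put $\lambda=v/Y$.
Then $Y\to\infty$ and $\lambda\asymp f(Y)^{-1/2}\to0$ as $v\to\infty$.
On $[0,1/\lambda]$, consider
\[
g(x)=f(\lceil Y\rceil+vx)-x^2.
\]
The argument of $f$ lies in $[Y,3Y]$, so
\[
|g'''(x)|\asymp v^3f(Y)/Y^3\asymp\lambda,\qquad g''(0)=v^2\bigl(f''(\lceil Y\rceil)-f''(Y)\bigr)\ll\lambda.
\]
By Dirichlet's theorem, there are coprime integers $b,l$ with $1\le l\le\lambda^{-1/4}$ and $|g'(0)-b/l|\le\lambda^{1/4}/l$.
Put $h(x)=g(x)-bx/l$ and $X=C(\lambda l)^{-1/3}$, where $C\ge1$ is a large constant.
Then $l\le X$, and $4X\le1/\lambda$ for large $v$.

The third difference $h(3X)-3h(2X)+3h(X)-h(0)$ has absolute value $\asymp\lambda X^3=C^3/l$.
We choose $C$ so that it is at least $4/l$.
Then $h([0,3X])$ is an interval of length at least $1/l$, so $lh(\xi)\in\Z$ for some $\xi\in[0,3X]$.
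As $b$ and $l$ are coprime, some $j\in[\xi,\xi+l)_\Z$ satisfies $h(\xi)+bj/l\in\Z$.
On $[0,4X]$ we have $h'\ll\lambda^{1/4}/l+\lambda X^2$.
Therefore $y=\lceil Y\rceil+vj$ satisfies
\[
\|f(y)\|=\|h(j)+bj/l\|\le|h(j)-h(\xi)|\ll\lambda^{1/4}+(\lambda l)^{1/3}\ll\lambda^{1/4}\asymp f(y)^{-1/8}.\qedhere
\]
\end{proof}

\section{Further analysis: progressions of length four and five}\label{long}

As $\alpha$ varies, the real vectors whose $\alpha$-th powers form an AP sweep out a cone over a surface.
We construct a polynomial curve over $\Q$, of degree at most $3d$, which approaches this cone very quickly.

\begin{proof}[Proof of Proposition~$\ref{prop:long}$]
Fix a rational $\alpha_0\in(2,3)$ and put $\gamma_0=1/\alpha_0$.
The quantities $s$, $\Phi$, $W$, $Q_i$ and $\theta$ below are needed only when $d=4$.
When $d=3$, every statement about them is to be omitted.

\medskip
\noindent\textbf{Step~1.}
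We choose coordinates.
For $(x_0,\ldots,x_d)\in\R^{d+1}$, let $p$ be the polynomial of degree at most $d$ with $p(j-d/2)=x_j$ for $j\in[0,d]_\Z$.
Put $X_i=p^{(i)}(0)$.
This is an invertible linear change of variables over $\Q$.
We write
\[
(X_0,\ldots,X_d)=\begin{cases}(r,a,b,c)&d=3,\\(s,r,a,b,c)&d=4.\end{cases}
\]
Call a point \textit{exact} if $x_j=S(1+(j-d/2)t)^\gamma$ for some $S\neq0$, some $\gamma$ near $\gamma_0$, and some small $t\neq0$.
The interpolation nodes are symmetric about $0$, so the interpolant of $x^l$ has the parity of $l$; it equals $x^l$ if $l\le d$.
Hence the binomial series shows that an exact point has coordinates
\[
X_i=S(\gamma)_i\,t^iF_i(\gamma,t^2),\qquad F_i(\gamma,0)=1,
\]
where $F_i$ is analytic and is a power series in $t^2$ with coefficients in $\Q[\gamma]$.

Put $g=\gamma-d+1$, which is not an integer.
At an exact point, the following quantities are analytic functions of $(\gamma,t^2)$:
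\begin{alignat*}{2}
z\coloneqq\frac{ac}{b^2}&=\frac{g}{g+1}+O(t^2),&\qquad
\frac{rc^2}{b^3}&=\frac{g^2}{(g+1)(g+2)}+O(t^2),\\
\tau\coloneqq\frac{c^2}{b^2}&=g^2t^2+O(t^4),&\qquad
\frac{sc^3}{b^4}&=\frac{g^3}{(g+1)(g+2)(g+3)}+O(t^2).
\end{alignat*}
The map $(\gamma,t^2)\mapsto(z,\tau)$ has non-zero Jacobian at $(\gamma_0,0)$.
It sends this point to $(z_0,0)$, where $z_0\in\Q\setminus\{0,3/2,2\}$.
Inverting it, we find functions $\Psi$ and $\Phi$, analytic near $(z_0,0)$, such that exact points satisfy
\begin{equation}\label{eq:exact}
r=R(a,b,c)\coloneqq\frac{b^3}{c^2}\Psi(z,\tau),\qquad s=W(a,b,c)\coloneqq\frac{b^4}{c^3}\Phi(z,\tau).
\end{equation}
Their Taylor coefficients at $(z_0,0)$ are rational, because rationality is preserved by quotients, composition and inversion.
Since $2-z=(g+2)/(g+1)$ and $3-2z=(g+3)/(g+1)$ when $t=0$, we have
\begin{equation}\label{eq:boundary}
\Psi(z,0)=\frac{z^2}{2-z},\qquad\Phi(z,0)=\frac{z^3}{(2-z)(3-2z)}.
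\end{equation}

Conversely, suppose that a real point with $bc\neq0$ has $(z,\tau)$ close to $(z_0,0)$ and satisfies \eqref{eq:exact}.
Then it is exact.
Indeed, $(z,\tau)$ determines $\gamma$ and $t^2>0$, the sign of $c/b$ determines the sign of $t$, and $b$ determines $S$.
Moreover,
\begin{equation}\label{eq:sizes}
|t|\asymp|c/b|,\qquad|S|\asymp|c||t|^{-d},\qquad\gamma\to\gamma_0\ \text{ as }(z,\tau)\to(z_0,0).
\end{equation}

\medskip
\noindent\textbf{Step~2.}
Put $\theta=z_0(7-4z_0)/(3-2z_0)^2$.
For all but finitely many $\alpha_0$, we construct $m,u,r,s\in\Q[n]$ with $|m|\asymp n^3$ and $u\ll n^2$ such that, for $a=z_0m^2+u$,
\begin{equation}\label{eq:goal}
R(a,m,1)=r+\Delta+O(n^{-7}),\qquad W(a,m,1)=s+\theta m\Delta+O(n^{-4}).
\end{equation}
Here $\Delta=\Delta(n)\ll n^{-5}$, and $\Delta=0$ when $d=3$.

At the point $(a,m,1)$ we have $z=z_0+u/m^2$ and $\tau=1/m^2$.
So Taylor's theorem gives
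\begin{equation}\label{eq:taylor}
\begin{split}
R(a,m,1)&=P_0m^3+P_1(u)m+\frac{P_2(u)}{m}+\frac{P_3(u)}{m^3}+O(n^{-7}),\\
W(a,m,1)&=Q_0m^4+Q_1(u)m^2+Q_2(u)+\frac{Q_3(u)}{m^2}+O(n^{-4}),
\end{split}
\end{equation}
where $P_i(u)=p_iu^i+p_i'u^{i-1}+\cdots$ and $Q_i(u)=q_iu^i+q_i'u^{i-1}+\cdots$ belong to $\Q[u]$.
The numbers $p_i$ and $q_i$ are the Taylor coefficients of the functions \eqref{eq:boundary} at $z_0$.
Partial fractions give
\[
p_2=\frac{4}{(2-z_0)^3},\qquad p_3=\frac{4}{(2-z_0)^4},\qquad q_3=\frac{54}{(3-2z_0)^4}-\frac{8}{(2-z_0)^4}.
\]
As a rational function of $z_0$, the quantity $q_3-\theta p_3$ has a pole at $3/2$.
So it is non-zero once we discard finitely many $\alpha_0$.
We can therefore define $\omega\in\Q$ by
\begin{equation}\label{eq:omega}
\begin{cases}p_3\omega+p_3'=0&d=3,\\ q_3\omega+q_3'=\theta(p_3\omega+p_3')&d=4.\end{cases}
\end{equation}
Define $u_0,u_1\in\Q$ by $u_0+u_1=-p_2'/p_2$ and $u_0+2u_1=\omega$.
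Then
\[
P_2(u)=p_2(u-u_0)(u-u_1)+P_2(u_0).
\]

If $P_2(u_0)=0$, take $u=u_0$ and $m=n^3$.
By \eqref{eq:taylor}, the relations \eqref{eq:goal} hold with $\Delta=0$, $r=P_0m^3+P_1(u)m$ and $s=Q_0m^4+Q_1(u)m^2+Q_2(u)$.

If $P_2(u_0)\neq0$, take
\[
\lambda=-p_3/P_2(u_0),\qquad u=\lambda n^2+u_0,\qquad m=\lambda n(u-u_1).
\]
Then $(u-u_0)(u-u_1)=mn$ and
\[
m^2=\lambda(u-u_0)(u-u_1)^2=\lambda u^3\bigl(1-\omega/u+O(n^{-4})\bigr).
\]
Consequently,
\begin{align*}
\frac{P_2(u)}{m}&=p_2n-\frac{p_3}{\lambda m},\\
\frac{P_3(u)}{m^3}&=\frac{p_3}{\lambda m}+\frac{p_3\omega+p_3'}{\lambda um}+O(n^{-7}),\\
\frac{Q_3(u)}{m^2}&=\frac{q_3}{\lambda}+\frac{q_3\omega+q_3'}{\lambda u}+O(n^{-4}).
\end{align*}
By \eqref{eq:taylor} and \eqref{eq:omega}, the relations \eqref{eq:goal} hold with $\Delta=(p_3\omega+p_3')/(\lambda um)$ and
\[
r=P_0m^3+P_1(u)m+p_2n,\qquad s=Q_0m^4+Q_1(u)m^2+Q_2(u)+q_3/\lambda.
\]

\medskip
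\noindent\textbf{Step~3.}
We make the point exact by moving $(b,c)$ slightly away from $(m,1)$.
For $(\xi,c)$ in a small fixed neighborhood of $(1,1)$, put
\[
\mathbf{F}_n(\xi,c)=\bigl(m^{-3}R(a,m\xi,c),\ m^{-4}W(a,m\xi,c)\bigr).
\]
We have $a/m^2=z_0+O(n^{-4})$ and $m^{-2}=O(n^{-6})$.
Hence $\mathbf{F}_n=\mathbf{F}+O(n^{-4})$ in the $C^2$ norm, where by \eqref{eq:boundary}
\[
\mathbf{F}(\xi,c)=\Bigl(\frac{z_0^2}{\xi(2-\zeta)},\ \frac{z_0^3}{\xi^2(2-\zeta)(3-2\zeta)}\Bigr),\qquad\zeta=\frac{z_0c}{\xi^2}.
\]
Differentiation gives
\[
\frac{\partial\mathbf{F}}{\partial c}(1,1)=\rho\cdot(1,\theta),\qquad\rho\coloneqq\frac{z_0^3}{(2-z_0)^2}\neq0.
\]

Suppose that $d=3$, so that only the first component is present.
By \eqref{eq:goal}, $r/m^3=\mathbf{F}_n(1,1)+O(n^{-16})$.
Since $\rho\neq0$, some $c=1+O(n^{-16})$ satisfies $R(a,m,c)=r$.
Thus $(r,a,m,1)$ lies within $O(n^{-16})$ of an exact point.

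Suppose that $d=4$.
The second component of $\mathbf{F}$ divided by the square of the first equals $(2-\zeta)/(z_0(3-2\zeta))$.
This ratio determines $\zeta$ analytically, and the first component then determines $\xi$.
So $\mathbf{F}$ is a local diffeomorphism at $(1,1)$.
Put $c_1=1-\Delta/(\rho m^3)=1+O(n^{-14})$.
By \eqref{eq:goal},
\[
(r/m^3,\,s/m^4)=\mathbf{F}_n(1,1)-m^{-3}\Delta\cdot(1,\theta)+O(n^{-16})=\mathbf{F}_n(1,c_1)+O(n^{-16}).
\]
The inverse function theorem applies to $\mathbf{F}_n$ uniformly for large $n$.
It gives a point $(\xi,c)=(1,c_1)+O(n^{-16})$ with $\mathbf{F}_n(\xi,c)=(r/m^3,s/m^4)$.
Then $(s,r,a,m\xi,c)$ is exact, and it lies within $O(n^{-13})$ of $(s,r,a,m,1)$.

In both cases we have found a point with coordinates in $\Q[n]$ which lies within $O(n^{3d-25})$ of an exact point.
By \eqref{eq:sizes}, the latter has $|t|\asymp n^{-3}$, $|S|\asymp n^{3d}$ and $\gamma\to\gamma_0$.
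Return to the coordinates $x_j$, and multiply by a fixed integer to clear denominators.
Change all signs if $S<0$, and reverse the order if $t<0$.
This gives the proposition with $\alpha=1/\gamma$.
\end{proof}

\section{Future work}\label{future}

The main problem left open is the following.

\begin{question}\label{Q1}
Does $\PS(\alpha)$ contain infinitely many $3$-APs for almost every $\alpha\in(28/11,3)$?
Does it do so for every $\alpha\in(2,3)$?
\end{question}

The ranges of $a$ and $r$ in Proposition~\ref{prop:ae} balance the two terms of \eqref{eq:mean}.
The second term comes from integrals with a stationary point, which we estimated in absolute value.
Going further by this method requires cancellation among them.
For individual exponents, replacing $1/2$ by $1$ in Proposition~\ref{prop:all}~(ii) would give every $\alpha\in(2,5/2)$, by \eqref{eq:crit}.

\begin{question}\label{Q2}
Is it true that $\PS(\alpha)$ contains only finitely many $6$-APs for every $\alpha>2$?
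\end{question}

Our evidence is only heuristic.
A $k$-AP imposes $k-2$ conditions of relative accuracy $N^{-\alpha}$ on $k$ indices of size $N$, and one condition can be met by adjusting the exponent.
So about $N^{k-(k-3)\alpha}$ tuples should give a $k$-AP for some exponent near $\alpha$.
For $k\ge6$ and $\alpha>2$, this is a negative power of $N$.
A positive answer would show that the length five in Theorem~\ref{thm45} is best possible, and would settle \cite[Question~13]{SY1}.

\appendix
\section{Optimality of the exponent $3$}\label{optimality}

The following proposition replaces $10$ by $3$ in \cite[Theorem~1.3]{Saito}.
Like the proof there, ours is a covering argument.

\begin{proposition}
For almost every $\alpha>3$, the sequence $\PS(\alpha)$ contains only finitely many $3$-APs.
\end{proposition}
\begin{proof}
Fix $I=[\alpha_1,\alpha_2]\subset(3,\infty)$.
For positive integers $x<y<z$, put $r=z-x$ and
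\[
\mathcal{E}(x,y,z)=\{\alpha\in I:|x^\alpha+z^\alpha-2y^\alpha|<2\}.
\]
By the Borel-Cantelli lemma, it suffices to show that the measures of these sets have a finite sum.

If $\alpha\in\mathcal{E}(x,y,z)$, then $y$ differs by less than $1$ from $((x^\alpha+z^\alpha)/2)^{1/\alpha}$.
This mean is at least $(x+z)/2$, and it equals $(x+z)/2+O(r^2/z)$ uniformly on $I$.
So for given $x$ and $z$, only $O(1+r^2/z)$ values of $y$ give a non-empty set, and all of them satisfy $y\asymp z$.

Fix such a $y$.
Put $D(\alpha)=(x/y)^\alpha+(z/y)^\alpha-2$ and $g(w)=we^w-e^w+1$.
Then $g(w)\gg\min\{1,w^2\}$ for all real $w$.
Since $\log(y/x)+\log(z/y)\ge r/z$, we have on $I$
\[
\frac{d}{d\alpha}\frac{D(\alpha)}{\alpha}=\frac{g(\alpha\log(x/y))+g(\alpha\log(z/y))}{\alpha^2}\gg\frac{r^2}{z^2}.
\]
On $\mathcal{E}(x,y,z)$ we have $D(\alpha)\ll z^{-\alpha_1}$, so this set has measure $O(z^{2-\alpha_1}r^{-2})$.
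The sum of the measures is therefore
\[
\ll\sum_{z=3}^\infty\sum_{r=2}^{z-1}\Bigl(1+\frac{r^2}{z}\Bigr)\frac{z^{2-\alpha_1}}{r^2}\ll\sum_{z=3}^\infty z^{2-\alpha_1}<\infty.\qedhere
\]
\end{proof}

\end{document}
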